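# A short proof that parabolic induction preserves Shalika functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matringe proved that, over a non-archimedean local field, the normalised parabolic induction of two smooth representations with Shalika functionals again has a Shalika functional. We prove this in full generality in three short steps. The only outside inputs are invariant integration on a homogeneous space and the Iwasawa decomposition. We use no earlier result on Shalika models, no Cartan decomposition, no classification of double cosets and no Jacquet modules.

## 1. Introduction

Let $F$ be a non-archimedean local field with ring of integers $\mathcal O$ and uniformiser $\varpi$. Fix a nontrivial character $\psi$ of $(F,+)$. For $X\in M_m(F)$ and $g\in GL_m(F)$ put
$$n(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad d(g)=\begin{pmatrix}g&0\\0&g\end{pmatrix}.$$
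The products $n(X)d(g)$ form the *Shalika subgroup* $S_m$ of $GL_{2m}(F)$. It carries the character
$$\Theta_m\big(n(X)d(g)\big)=\psi(\operatorname{tr}X).$$
A *Shalika functional* on a smooth complex representation $\pi$ of $GL_{2m}(F)$ is a nonzero element of $\operatorname{Hom}_{S_m}(\pi,\Theta_m)$.

**Theorem** ([Mat, Theorem 1.1]). *Let $\pi_1$ and $\pi_2$ be smooth representations of $GL_{2m_1}(F)$ and $GL_{2m_2}(F)$, each admitting a Shalika functional. Then the normalised parabolically induced representation $\pi_1\times\pi_2$ of $GL_{2m_1+2m_2}(F)$ admits a Shalika functional.*

The representations need not be admissible or of finite length, and $F$ may have any characteristic.

### Earlier work

I know of two routes to the theorem in this generality.

*Matringe's proof* [Mat] defines the functional as an iterated integral, first over a space of rectangular matrices and then over a Grassmannian. Its main difficulty is the convergence of the inner integral [Mat, Lemma 3.2 and §4]. He restricts to matrices of maximal rank, puts them in elementary divisor form and computes Bruhat factorisations. He then applies a support lemma of Friedberg and Jacquet [FJ] and argues by induction on the number of elementary divisors. Non-vanishing is checked by evaluating the integral on an open cell. This method is adapted to archimedean fields in [CJLT, Theorem 2.1] and used for inner forms in [ALMSY, §3].

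*The orbit method* gives a second route. Harshitha and Venketasubramanian classify the double cosets of the Shalika subgroup and a maximal parabolic subgroup [HV1]. Using Mackey theory, they then compute a filtration of the twisted Jacquet module of $\pi_1\times\pi_2$ [HV2, Theorem 1.2]. The theorem can be deduced from the top quotient of that filtration.

A related argument is due to Cai, Friedberg, Gourevitch and Kaplan [CFGK, §3.2]. They study a generalisation of Matringe's inner integral, with twists of generalised Speh representations as inducing data. They prove its convergence and non-vanishing by *root elimination*, a technique for which they refer to Soudry and Jacquet. The commutator identity in Step 2 below is the case $k=2$ of the identity they use. Their argument concerns equivariance under the unipotent group only, and does not treat the outer integral. Support properties of related integrals appear in [LM] and [Kap].

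### What is new

The theorem and the functional are Matringe's, and root elimination is a known technique. The contribution of this note is a complete proof that is shorter, and has fewer prerequisites, than either route above. There are three simplifications.

1. **Equivariance.** We realise the inducing parabolic subgroup as $GL_2(\mathfrak p)$, where $\mathfrak p$ is an algebra of block triangular matrices. The functional becomes a single integral, and the modulus characters are compared by counting copies of $\mathfrak p$.
2. **Convergence.** One use of the commutator identity replaces all of [Mat, §4], including the input from [FJ]. It treats matrices of all ranks at once. It also gives an explicit support bound, depending only on $\psi$ and the level of the vector.
3. **Non-vanishing.** This follows from the compactness of the support by a cut-off. No integral is evaluated, and no description of an open cell or an orbit closure is needed.

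## 2. Two standard facts

For a locally profinite group $L$ and $a\in L$, let $\delta_L(a)>0$ be the factor by which $x\mapsto axa^{-1}$ multiplies Haar volumes. If $L$ is the unit group of a finite-dimensional $F$-algebra $\mathfrak l$, then
$$\delta_L(a)=|\det(\operatorname{Ad}(a)|_{\mathfrak l})|.$$
For a parabolic subgroup this is the usual modulus character.

**Invariant integration** ([BZ, §1.21]; [BH, §3.4], where $\delta$ denotes the inverse character). Let $S$ be a unimodular locally profinite group and $H$ a closed subgroup. Let $\mathcal C(H\backslash S)$ be the space of locally constant functions $\varphi:S\to\mathbb C$ that are compactly supported modulo $H$ and satisfy
$$\varphi(hs)=\delta_H(h)\varphi(s)\qquad(h\in H,\ s\in S).$$
There is a linear form $\mu$ on $\mathcal C(H\backslash S)$, invariant under right translation by $S$, such that $\mu(\varphi)>0$ whenever $\varphi\ge0$ and $\varphi\ne0$.

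**Iwasawa decomposition.** If $P$ is a parabolic subgroup of $GL_m(F)$, then $GL_m(F)=P\cdot GL_m(\mathcal O)$.

## 3. Proof of the theorem

Put $m=m_1+m_2$, $G=GL_{2m}(F)$, $S=S_m$ and $\Theta=\Theta_m$. Let $\mathfrak p\subset M_m(F)$ be the algebra of matrices
$$Y=\begin{pmatrix}Y_1&*\\0&Y_2\end{pmatrix},\qquad Y_i\in M_{m_i}(F),$$
and put $P=\mathfrak p^\times$ and $Q=GL_2(\mathfrak p)\subset G$.

The group $Q$ is the stabiliser of $F^{m_1}\oplus F^{m_1}$ in $F^m\oplus F^m$. An element $q=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of $Q$ acts on this subspace by $q_1$ and on the quotient by $q_2$, where
$$q_i=\begin{pmatrix}A_i&B_i\\C_i&D_i\end{pmatrix}\in GL_{2m_i}(F).$$
So, after reordering the basis, $Q$ is the standard parabolic subgroup of type $(2m_1,2m_2)$, with diagonal blocks $q_1,q_2$.

Set $\sigma(q)=\pi_1(q_1)\otimes\pi_2(q_2)$. Then $\pi_1\times\pi_2$ is realised by right translation on the space $I$ of locally constant functions $f$ from $G$ to the space of $\sigma$ such that
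$$f(qg)=\delta_Q(q)^{1/2}\sigma(q)f(g)\qquad(q\in Q,\ g\in G).$$
Since $Q\backslash G$ is compact, each $f\in I$ is right invariant under $J_r=1+\varpi^rM_{2m}(\mathcal O)$ for some $r\ge1$.

Let $\lambda_i$ be a Shalika functional on $\pi_i$, and let $\lambda=\lambda_1\otimes\lambda_2\neq0$. Put
$$H=S\cap Q=\{n(Y)d(p):Y\in\mathfrak p,\ p\in P\}.$$
For $f\in I$ define a locally constant function on $S$ by
$$\varphi_f(s)=\Theta(s)^{-1}\lambda(f(s)).$$
We show that $\varphi_f\in\mathcal C(H\backslash S)$ and that $f\mapsto\mu(\varphi_f)$ is a Shalika functional.

### Step 1. Equivariance

The groups $S$, $H$ and $Q$ are the unit groups of subalgebras of $M_{2m}(F)$. Reading off $m\times m$ blocks identifies these subalgebras, as vector spaces, with $M_m(F)^{\oplus2}$, $\mathfrak p^{\oplus2}$ and $\mathfrak p^{\oplus4}$ respectively. Conjugation by $n(X)$ is unipotent, so it has determinant $1$. Conjugation by $d(g)$ conjugates each block by $g$.

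Hence $S$ is unimodular, and for $h=n(Y)d(p)\in H$ we have
$$\delta_H(h)=\delta_P(p)^2,\qquad \delta_Q(h)=\delta_P(p)^4.$$
In particular $\delta_Q(h)^{1/2}=\delta_H(h)$.

Moreover $h_i=n(Y_i)d(p_i)$ and $\operatorname{tr}Y=\operatorname{tr}Y_1+\operatorname{tr}Y_2$, so $\lambda\circ\sigma(h)=\Theta(h)\lambda$. Therefore
$$\varphi_f(hs)=\delta_H(h)\varphi_f(s)\qquad(h\in H,\ s\in S).\tag{1}$$

### Step 2. Compact support

By the Iwasawa decomposition, every element of $S$ has the form $d(p)n(X)d(k)$ with $p\in P$ and $k\in GL_m(\mathcal O)$. Since $n(\mathfrak p)\subset H$, every coset in $H\backslash S$ has a representative
$$s=n(X)d(k),\qquad X=\begin{pmatrix}0&0\\x&0\end{pmatrix},\quad x\in M_{m_2\times m_1}(F),\quad k\in GL_m(\mathcal O).$$
It suffices to bound $x$ when $\varphi_f(s)\neq0$.

Suppose $f$ is right $J_r$-invariant. For $z\in\varpi^rM_{m_1\times m_2}(\mathcal O)$ put
$$Z=\begin{pmatrix}0&z\\0&0\end{pmatrix}\in\mathfrak p,\qquad u=\begin{pmatrix}1+Z&0\\0&1\end{pmatrix}\in Q.$$
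Then
$$u\,n(X)\,u^{-1}=n(ZX)\,n(X),\qquad ZX=\begin{pmatrix}zx&0\\0&0\end{pmatrix}\in\mathfrak p.$$

As $u_1$ and $u_2$ are identity matrices, $u$ lies in the unipotent radical of $Q$, so $f$ is left invariant under $u$. Also $u$ lies in $J_r$, which is normalised by $d(k)$. Hence
$$f(s)=f\big(u\,n(X)\,u^{-1}d(k)\big)=f\big(n(ZX)s\big).$$
Apply $\Theta(s)^{-1}\lambda$, and use (1) with $h=n(ZX)$. This gives
$$\varphi_f(s)=\psi(\operatorname{tr}(zx))\,\varphi_f\big(n(ZX)s\big)=\psi(\operatorname{tr}(zx))\,\varphi_f(s).$$

So if $\varphi_f(s)\ne0$, then $\psi(\operatorname{tr}(zx))=1$ for every $z\in\varpi^rM_{m_1\times m_2}(\mathcal O)$. Let $\varpi^c\mathcal O$ be the largest fractional ideal on which $\psi$ is trivial. Taking $z$ with a single nonzero entry, we obtain
$$\varphi_f(s)\neq0\quad\Longrightarrow\quad x\in\varpi^{c-r}M_{m_2\times m_1}(\mathcal O).\tag{2}$$

Thus $\varphi_f\in\mathcal C(H\backslash S)$, and we may define a linear form on $I$ by
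$$\Phi(f)=\mu(\varphi_f).$$
For $s,t\in S$ we have $\varphi_{t\cdot f}(s)=\Theta(t)\varphi_f(st)$. The invariance of $\mu$ now gives $\Phi\in\operatorname{Hom}_S(I,\Theta)$.

### Step 3. Non-vanishing

Choose a vector $v$ with $\lambda(v)=1$, and $f\in I$ with $f(1)=v$. For example, take $r$ so large that $\sigma(Q\cap J_r)$ fixes $v$. Set $f(qj)=\delta_Q(q)^{1/2}\sigma(q)v$ for $q\in Q$ and $j\in J_r$, and $f=0$ outside $QJ_r$. Then $\varphi_f(1)=1$.

Consider the set
$$\Sigma=\{Hs\in H\backslash S:\ \varphi_f(s)\notin\mathbb R_{\ge0}\}.$$
It is well defined by (1). It is closed because $\varphi_f$ is locally constant, so it is compact by Step 2. It does not contain the trivial coset.

Since $H=S\cap Q$, the natural continuous map $H\backslash S\to Q\backslash G$ is injective. The image of $\Sigma$ is therefore a compact subset of $Q\backslash G$ that misses the trivial coset. Choose a compact open neighbourhood of the trivial coset in $Q\backslash G$ disjoint from this image. Let $\chi$ be its characteristic function, viewed as a function on $G$.

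Then $\chi f\in I$. The function $\varphi_{\chi f}=\chi|_S\cdot\varphi_f$ is nonnegative everywhere and equals $1$ at the identity. Hence
$$\Phi(\chi f)=\mu(\varphi_{\chi f})>0.$$
So $\Phi$ is a Shalika functional on $\pi_1\times\pi_2$. $\qquad\blacksquare$

## 4. Complements

The same argument gives the following statements, none of which is needed above.

**Arbitrary inducing data.** The proof used only that $\sigma$ is smooth and that $\lambda$ is a nonzero linear form with $\lambda\circ\sigma(h)=\Theta(h)\lambda$ for $h\in H$. Also, $\Phi$ depends linearly on $\lambda$. So for every smooth representation $\sigma$ of $GL_{2m_1}(F)\times GL_{2m_2}(F)$, the map $\lambda\mapsto\Phi$ is an injection
$$\operatorname{Hom}_{S_{m_1}\times S_{m_2}}(\sigma,\Theta_{m_1}\otimes\Theta_{m_2})\hookrightarrow\operatorname{Hom}_S(\operatorname{Ind}_Q^G\sigma,\Theta),$$
where the induction is normalised.

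**Unramified vectors.** Suppose that $c=0$ and that $f$ is fixed by $J_0:=GL_{2m}(\mathcal O)$. Put $S^\circ=S\cap J_0$. Step 2 applies with $r=0$, so (2) shows that $\varphi_f$ vanishes outside $HS^\circ$. Since $\Theta$ is trivial on $S^\circ$, we get $\varphi_f=\lambda(f(1))\varphi^\circ$. Here $\varphi^\circ\in\mathcal C(H\backslash S)$ is the function supported on $HS^\circ$ and equal to $1$ on $S^\circ$. If $\mu$ is normalised by $\mu(\varphi^\circ)=1$, then
$$\Phi(f)=\lambda(f(1)).$$

**Twisted functionals.** Let $\eta$ be a character of $F^\times$. For each of the sizes $m_1$, $m_2$ and $m$, replace the Shalika character by
$$n(X)d(g)\mapsto\eta(\det g)\psi(\operatorname{tr}X).$$
The relation $\lambda\circ\sigma(h)=\Theta(h)\lambda$ in Step 1 still holds, because $\det p=\det p_1\det p_2$. The rest of Section 3 is unchanged. So the theorem also holds for $(\eta,\psi)$-Shalika functionals.
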